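# The sharp blob size for the three-dimensional random vortex method

Claude

*Autonomous unpublished manuscript*

**Abstract.** Qian, Süli and Zhang represented smooth solutions of the three-dimensional Navier–Stokes equations by a closed random vortex system, and left open the convergence of the resulting particle scheme. We prove a quantitative finite-particle version of their representation, on any interval on which the flow is smooth. With $N$ particles and blob size $\varepsilon\to0$, the velocity, the trajectories and the vorticity weights all converge if and only if $N\varepsilon/\log N\to\infty$. In particular the blobs need not overlap, and no cut-off of the weights is required. The proof rests on two tools: occupation estimates for Brownian particles with bounded drifts, and a dual form of the forward Feynman–Kac formula combined with a corrector for vortex stretching.

## 1. Introduction

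The random vortex method goes back to Chorin [2]. Its convergence in two dimensions was proved by Goodman [10] and, with an almost optimal rate, by Long [12]. For inviscid flows in three dimensions, Beale and Majda [1] developed a convergence theory in which the blob size $\varepsilon$ is large compared with the grid spacing $h$.

For viscous flows in three dimensions, Esposito and Pulvirenti [4] approximated local solutions by stochastic vortices with mollified and truncated interactions. Fontbona [6, 7] proved pathwise propagation of chaos for such systems. His data are rougher than ours, but $\varepsilon$ must tend to zero very slowly, and the rate is correspondingly slow. Long's report [13] treats the three-dimensional method as well. To our knowledge it gives an algebraic rate for overlapping blobs, $\varepsilon\gg h$. We have not consulted its text, and we claim no novelty for the rate in that regime.

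Qian, Süli and Zhang [15] used a forward Feynman–Kac formula to close the equations of the Taylor diffusion in three dimensions. Their representation concerns a continuum of particles, and they asked at what rate its discretisation converges. Giovagnini and Crisan [9] proved convergence of a related scheme for the regularised Navier–Stokes-$\alpha$ model, with $\varepsilon=N^{-\beta}$ and $\beta<1/3$.

In this paper we determine the blob sizes for which the representation of [15] survives discretisation. The threshold is $\varepsilon\asymp N^{-1}\log N\asymp h^3|\log h|$, far below the interparticle distance. Above it we give error bounds that hold simultaneously for all particles. At or below it we prove that convergence fails.

Some ingredients come from elsewhere. Replacing a singular pair interaction by the Itô differential of its potential is the Itô–Tanaka trick. It was used for particle systems at the scale $N\varepsilon\asymp1$ by Hammond and Rezakhanlou [11]; see also [5]. Subtracting a stochastic convolution follows Da Prato and Debussche [3]. For deterministic systems, Nguyen and Serfaty [14] also couple a coarse-scale error with a bound on close pairs.

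Section 2 states the results and explains the method. Sections 3 and 4 develop the two tools. Convergence is proved in Section 5, and sharpness in Section 6.

## 2. The scheme, the results and the main ideas

Let $u$ solve the incompressible Navier–Stokes equations on $\mathbb R^3\times[0,T]$, with $u\in C([0,T];H^k)$ for every $k$. Let $\omega=\nabla\wedge u$, and assume $0\not\equiv\omega_0\in C_c^\infty$. There is no smallness assumption on $u$ or $T$. After rescaling $u$ and time, which preserves the scheme below, the viscosity is $1/2$. If $S$ is the symmetric gradient of $u$, then
$$
\partial_t\omega+u\cdot\nabla\omega=\tfrac12\Delta\omega+S\omega,\qquad u=K*\omega,\qquad K(x)w=-\frac{x\wedge w}{4\pi|x|^3}.
$$

The gauge functional $G(\xi,t,s)$ of [15] is the propagator of the strain along the Taylor diffusion issued from $\xi$. Hence $\bar W_t=G(\xi,t,0)\omega_0(\xi)$ solves a forward equation, and the system of [15] reads
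$$
d\bar X=u(\bar X,t)\,dt+dB,\qquad d\bar W=S(\bar X,t)\bar W\,dt, \tag{2.1}
$$
closed by $u(x,t)=\int\mathbb E[K(x-\bar X_t)\bar W_t]\,d\xi$.

Fix a radial Schwartz function $\zeta$ with integral one and vanishing moments of orders $1,\dots,m-1$, where $m\ge2$. Put $\zeta_\varepsilon=\varepsilon^{-3}\zeta(\cdot/\varepsilon)$, $K_\varepsilon=K*\zeta_\varepsilon$ and $H_\varepsilon=\nabla_{\rm s}K_\varepsilon$. Here $(\nabla_{\rm s}\mathsf k)(x)w$ denotes the symmetric gradient of $x\mapsto\mathsf k(x)w$.

Divide a cube $\mathcal C\supset\operatorname{supp}\omega_0$ into $N$ cells of side $h$ with centres $x_i$. Set $X_0^i=x_i$ and $W_0^i=Nh^3\omega_0(x_i)$. With independent Brownian motions $B^i$, the scheme is
$$
\begin{gathered}
dX^i=b^i\,dt+dB^i,\qquad dW^i=S^iW^i\,dt,\\
b^i=K_\varepsilon*\mu(X^i),\qquad S^i=H_\varepsilon*\mu(X^i),\qquad \mu=\frac1N\sum_jW^j\delta_{X^j}.
\end{gathered}\tag{2.2}
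$$
This is the continuous-time form of the scheme in the last two experiments of [15, Section 7], which use mollified kernels and one independently driven particle per lattice point.

Let $(\bar X^i,\bar W^i)$ solve (2.1) with the same initial data and noise as $(X^i,W^i)$. Define
$$
e_u=\sup_{t\le T}\|K_\varepsilon*\mu_t-u_t\|_{L^2(\mathcal C)},\quad
e_X=\max_i\sup_{t\le T}|X^i_t-\bar X^i_t|,\quad
e_W=\max_i\sup_{t\le T}|W^i_t-\bar W^i_t|.
$$
These errors are infinite if (2.2) explodes by time $T$.

**Theorem 1.** *There is an absolute constant $k_0$ with the following property. Put $\ell=1$ if $\varepsilon\le N^{-1/2}$, and $\ell=(\log N)^{k_0}$ otherwise. For every $A>0$ there are $\Lambda,C$, independent of $N$ and $\varepsilon$, such that if*
$$
\Lambda N^{-1}\log N\le\varepsilon\le\Lambda^{-1}, \tag{2.3}
$$
*then, with probability at least $1-CN^{-A}$,*
$$
e_u+e_X\le C\varepsilon^m+C\ell\Big(\frac1{\sqrt{N\varepsilon}}+\frac{\log N}{N\varepsilon}\Big),\qquad
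e_W\le C\varepsilon^m+C\ell\sqrt{\frac{\log N}{N\varepsilon}}.
$$

**Theorem 2.** *(i) There is $c>0$ such that $e_u\ge c(N\varepsilon)^{-1/2}$ whenever $N$ is large and $\varepsilon\le cN^{-1/2}$.*

*(ii) If $N\varepsilon\to\infty$ and $N\varepsilon=O(\log N)$, there is $c>0$ such that $\mathbb P(e_W\ge c)\to1$.*

**Corollary 3.** *Let $\varepsilon=\varepsilon_N\to0$. Then $e_u+e_X+e_W\to0$ in probability if and only if $N\varepsilon/\log N\to\infty$.*

Sufficiency is Theorem 1. For necessity, pass to a subsequence on which $N\varepsilon=O(\log N)$ and $N\varepsilon$ is either bounded or divergent, and apply Theorem 2.

For $N^{-1}\log^2N\le\varepsilon\le cN^{-1/2}$, the two theorems give the exact order $e_u\asymp(N\varepsilon)^{-1/2}$. The choice $\varepsilon=N^{-1/(2m+1)}$ gives the rate $N^{-m/(2m+1)}$ up to logarithms. We do not claim that $\ell$ is necessary. Nor do we decide whether the velocity alone converges when $1\ll N\varepsilon\lesssim\log N$.

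The threshold has a simple heuristic explanation. Two particles at distance $\varepsilon$ change each other's weights at the rate $(N\varepsilon^3)^{-1}$. A typical encounter lasts for a time $\varepsilon^2$, but the longest ones last for a time $\varepsilon^2\log N$.

There are two obstacles to a proof. First, the drifts $b^i$ are not bounded uniformly in $N$. We show that each $X^i$ nevertheless stays within $\varepsilon$ of a process with bounded drift. Second, $|H_\varepsilon|$ has local integral of order $|\log\varepsilon|$, so taking absolute values in the weight equation loses a power of $N$. We write the fluctuating strain as a Laplacian and remove it by Itô's formula.

**Notation.** Write $L=\log N$, $|x|_\varepsilon=(|x|^2+\varepsilon^2)^{1/2}$ and $X^{ij}=X^i-X^j$. Fix a smooth radial cut-off $\chi$, equal to one on $B(0,1/2)$ and supported in $B(0,1)$. An estimate holds *with high probability* (w.h.p.) if, for each $A$, it holds with probability at least $1-CN^{-A}$, with constants depending on $A$. Constants in $\lesssim$ do not depend on $N$, $\varepsilon$ or $\Lambda$.

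In Sections 3–5 we assume (2.3) with $\Lambda$ large, so that $N$ is large, and set
$$
\eta=\frac L{N\varepsilon},\quad \lambda=\frac1{\sqrt{N\varepsilon}}+\eta,\quad r_*=LN^{-1/3},\quad r=\max(\varepsilon,r_*),\quad\theta=\sqrt{\frac L{Nr}},\quad a=N^{-2/5}.
$$
We write $x\preceq y$ to mean $x\lesssim y$ when $\varepsilon\le N^{-1/2}$, and $x\lesssim L^ky$ for an absolute constant $k$ otherwise. For fixed $\alpha,k>0$,
$$
L^k(\varepsilon/r)^\alpha\preceq1,\qquad \theta+L\sqrt{L/N}\preceq(N\varepsilon)^{-1/2},\qquad r\preceq(N\varepsilon)^{-1/2}\ \text{ if }r=r_*. \tag{2.4}
$$
The last two relations follow from the first.

## 3. Brownian particles with bounded drifts

In this section $Y_0^i=x_i$ and $dY^i=\beta^i\,dt+dB^i$, where the $\beta^i$ are arbitrary progressively measurable processes bounded by a constant $C_0$.

**Lemma 4.** *Let $M$ be a continuous local martingale with $M_0=0$, and let $\kappa,\kappa'>0$ be deterministic. Each implication below holds outside an event of probability $O(N^{-A})$.*

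*(a) If $\langle M\rangle_T\le\kappa$, then $\sup_{t\le T}|M_t|\lesssim\sqrt{\kappa L}$.*

*(b) Suppose that on a fixed interval $I$ we have $dP\le(J_0-J)\,dt+dM$, $|P|\le\kappa'$ and $d\langle M\rangle\le\kappa(J+J_0)\,dt$, with $J,J_0\ge0$. Then*
$$\int_IJ\lesssim\int_IJ_0+\kappa'+\kappa L.$$

*Proof.* The exponential supermartingale gives
$$\mathbb P\Big(\sup_t\big[M_t-\langle M\rangle_t/(2\gamma)\big]\ge A\gamma L\Big)\le N^{-A}$$
for any $\gamma>0$. For (a), apply this to $\pm M$ with $\gamma=\sqrt{\kappa/L}$. For (b), restart $M$ at the left end of $I$, take $\gamma=\kappa$, and absorb $\frac12\int_IJ$. ∎

**Lemma 5.** *W.h.p. all $Y^j$ stay in $B(0,N/2)$ and the following holds. If $s=a$ or $s\ge r_*$, then at most $C(1+Ns^3)$ particles visit any given ball of radius $s$ during any given time interval of length $s^2$.*

*Proof.* The first assertion is clear, and we may assume $s\le1$. Put $\varsigma=t+\frac23t^{3/2}$ and
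$$q(t,y)=e^{(3+C_0^2)\sqrt t}\,\varsigma^{-3/2}e^{-|y|^2/(2\varsigma)}.$$
Then
$$
\frac{\partial_tq-\frac12\Delta q}{q}\ge\frac{C_0^2}{2\sqrt t}+\frac{\sqrt t\,|y|^2}{2\varsigma^2}\ge C_0\frac{|\nabla q|}{q}.
$$

Fix $B(x,s)$ and $I=[t,t+s^2]$. Let $Z^j_{t'}=Cs^3q(t+2s^2-t',Y^j_{t'}-x)$, stopped when $Y^j$ first visits the ball during $I$, or at the end of $I$. For suitable $C$, a visit forces $Z^j\ge1$. The $Z^j$ are nonnegative supermartingales with orthogonal martingale parts, so products over distinct indices are supermartingales too.

There are $O(1)$ indices with $|x_j-x|<h$. For the others, comparison with an integral gives $\sum Z_0^j\lesssim Ns^3$. The probability that at least $k$ of these others visit is therefore at most
$$\Big(\sum Z_0^j\Big)^k/k!\le(CNs^3/k)^k.$$
For $s\ge r_*$, take $k$ to be a large multiple of $Ns^3\ge L^3$. For $s=a$ we have $Ns^3=N^{-1/5}$, and a large constant $k$ suffices. A union bound over polynomially many radii, balls and intervals finishes the proof. ∎

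Suppose that $\varepsilon<r_*$, so $r=r_*$. Put $p_\beta(x)=|x|_\varepsilon^{-\beta}e^{-|x|_\varepsilon/r}$. Separating the particles within distance $a$ of $x$, Lemma 5 gives, for $\beta>0$ and all $x,t$,
$$
\frac1N\sum_jp_0(x-Y^j)\lesssim r^3,\qquad
\frac1N\sum_jp_\beta(x-Y^j)\lesssim\frac1{N\varepsilon^\beta}+\frac{r^3}{\max(a,\varepsilon)^\beta}\preceq\frac1{N\varepsilon^\beta}. \tag{3.1}
$$

Write $s_{ij}=|Y^{ij}|_\varepsilon$ and $\mathbf 1_{ij}=\mathbf 1\{j\ne i,\ |Y^{ij}|\le3r\}$, and define
$$
V_\beta^i=\frac1N\sum_j\mathbf 1_{ij}s_{ij}^{-\beta},\qquad
Q_3^i=\frac1{N^2}\sum_{j,k}\frac{s_{ij}^{-2}+s_{jk}^{-2}}{s_{ij}s_{jk}},\qquad Q^i=\frac{V_4^i}N+Q_3^i.
$$
The double sum is over $j,k$ such that $i,j,k$ are distinct and $|Y^{ij}|,|Y^{jk}|\le6r$. If $\varepsilon\ge r_*$, all these quantities are defined to be zero. We have
$$
(V_2^i)^2+V_1^iV_3^i+\frac1N\sum_j\mathbf 1_{ij}\big(s_{ij}^{-2}V_2^j+s_{ij}^{-1}V_3^j\big)\lesssim Q^i. \tag{3.2}
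$$
Indeed, terms with a repeated index are bounded by $V_4^i/N$, and the remaining terms of the last sum are bounded directly by $Q_3^i$. In the first two products, label the indices so that $s_{ij}\le s_{ik}$. The summand is then at most $s_{ij}^{-3}s_{ik}^{-1}\le2s_{ij}^{-3}s_{jk}^{-1}$.

**Lemma 6.** *W.h.p., for all $i$ and all intervals $I\subset[0,T]$,*
$$
\int_IV_2^i\lesssim N^{-1/6}|I|+\frac LN, \tag{3.3}
$$
$$
\int_IV_{5/2}^i\preceq r^{1/2}|I|+\eta\varepsilon^{1/2}, \tag{3.4}
$$
$$
\int_IQ^i\preceq\frac{|I|}{N\varepsilon}+\frac{\eta^2}L. \tag{3.5}
$$

*Proof.* Assume $\varepsilon<r_*$ and work on the event of Lemma 5. The integrands are bounded by a power of $N$, so it suffices to treat intervals with endpoints on a polynomially fine grid. We apply Lemma 4(b) four times. The drift of $f(Y^{ij})$ is at most $\Delta f+2C_0|\nabla f|$.

*Proof of (3.3).* Particles with $s_{ij}\ge a$ contribute at most $Cr^3a^{-2}\lesssim N^{-1/6}$ to $V_2^i$. This settles the case $\varepsilon\ge a$. Otherwise take $f=\chi(x/a)\log(a/|x|_\varepsilon)$. Since $\Delta\log|x|_\varepsilon\ge|x|_\varepsilon^{-2}$,
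$$
\Delta f+2C_0|\nabla f|\le\big(-\tfrac12|x|_\varepsilon^{-2}+Ca^{-2}\big)\mathbf 1_{|x|\le a}.
$$
Let $P=N^{-1}\sum_{j\ne i}f(Y^{ij})$ and $J=(2N)^{-1}\sum_{j\ne i}s_{ij}^{-2}\mathbf 1_{|Y^{ij}|\le a}$. Only $O(1)$ terms are nonzero. Hence $|P|\lesssim L/N$, $J_0\lesssim N^{-1/5}$, and $d\langle M\rangle\lesssim N^{-1}J\,dt$ by Cauchy–Schwarz. This proves (3.3).

*Proof of (3.4).* For $0<\beta<1$ and $s=|x|_\varepsilon$, direct differentiation gives
$$
\frac{\Delta p_\beta}{p_\beta}\le-\frac{\beta(1-\beta)}{s^2}+\frac C{rs}+\frac C{r^2},\qquad
\frac{|\nabla p_\beta|}{p_\beta}\le\frac\beta s+\frac1r. \tag{3.6}
$$
By Young's inequality, the drift of $p_{1/2}(Y^{ij})$ is therefore at most
$$p_{1/2}(Y^{ij})\big[-c(s_{ij}^{-2}+r^{-2})+Cr^{-2}\mathbf 1_{s_{ij}\ge cr}\big].$$
Take $P=N^{-1}\sum_{j\ne i}p_{1/2}(Y^{ij})$, and let $-J$ and $J_0$ be the corresponding sums of the negative and positive terms. Then $J\gtrsim V_{5/2}^i$. By (3.1), $J_0\lesssim r^{1/2}$ and $P\preceq(N\sqrt\varepsilon)^{-1}$. Cauchy–Schwarz gives $d\langle M\rangle\lesssim PJ\,dt$, and (3.4) follows.

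*Triples.* Let $i,j,k$ be distinct, and write $s=s_{ij}$, $s'=s_{jk}$. The Itô term of $f(Y^{ij})g(Y^{jk})$ is $g\Delta f+f\Delta g-\nabla f\cdot\nabla g$. For $f=g=p_\beta$ with $\beta=3/5$, the leading part of (3.6) gives
$$
-\beta(1-\beta)(s^{-2}+s'^{-2})+\frac{\beta^2}{ss'}\le-\frac3{50}(s^{-2}+s'^{-2}).
$$
Thus the drift of $p_\beta(Y^{ij})p_\beta(Y^{jk})$ is at most this product multiplied by
$$-c(s^{-2}+s'^{-2}+r^{-2})+Cr^{-2}\mathbf 1_{\min(s,s')\ge cr}.$$
Take $P=\varepsilon^{-4/5}N^{-2}\sum_{j,k}p_\beta(Y^{ij})p_\beta(Y^{jk})$, summed over distinct triples, and define $J,J_0$ as before. Since $s,s'\ge\varepsilon$, we have $J\gtrsim Q_3^i$. By (3.1) and (2.4),
$$
P\preceq(N\varepsilon)^{-2},\qquad J_0\lesssim\varepsilon^{-4/5}r^{14/5}=\frac{L^3}{N\varepsilon}\Big(\frac\varepsilon r\Big)^{1/5}\preceq\frac1{N\varepsilon}.
$$
Again $d\langle M\rangle\lesssim PJ\,dt$. This proves (3.5) with $Q_3^i$ in place of $Q^i$.

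*Pairs.* With $s=|x|_\varepsilon$,
$$
\Delta\big(s^{-1}-\tfrac14\varepsilon s^{-2}\big)=-3\varepsilon^2s^{-5}-\tfrac12\varepsilon s^{-4}+2\varepsilon^3s^{-6}\le-\tfrac12\varepsilon s^{-4}.
$$
Put $f=\chi(x/(3r))(s^{-1}-\frac14\varepsilon s^{-2})$ and $P=(N^2\varepsilon)^{-1}\sum_{j\ne i}f(Y^{ij})$. Then $|P|\preceq(N\varepsilon)^{-2}$, and the drift of $P$ is at most
$$-\frac{V_4^i}{2N}+\frac{C(1+V_2^i)}{N\varepsilon}.$$
By (3.2), $d\langle M\rangle\lesssim(N\varepsilon)^{-2}Q^i\,dt$. Apply Lemma 4(b) with $J=V_4^i/(2N)$ and $J_0=C(1+V_2^i)/(N\varepsilon)+Q_3^i$. Together with (3.3) and the estimate for triples, this proves (3.5). ∎

## 4. A dual form of the forward Feynman–Kac formula

Let $\mathcal A=\frac12\Delta+u\cdot\nabla+S$. Given $t\le T$ and a bounded smooth vector field $f$, let $\varphi$ solve
$$
\partial_{t'}\varphi+\mathcal A\varphi=0\quad(0\le t'<t),\qquad\varphi_t=f. \tag{4.1}
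$$
Since $u$ is divergence-free, $\langle\omega_t,f\rangle=\langle\omega_0,\varphi_0\rangle$. This is the forward formula of [15] tested against $f$. Our particles interact through singular kernels, so we need to know how (4.1) acts on such kernels.

We use the classical Gaussian bounds [8, Chapter 9]. The fundamental matrix of a system of the form (4.1), whose coefficients have bounded derivatives of all orders, satisfies
$$
|\nabla_y^k\nabla_{y'}^l\Gamma(y,t';y',t)|\lesssim\sigma^{-3-k-l}e^{-c|y-y'|^2/\sigma^2},\qquad\sigma=\sqrt{t-t'}. \tag{4.2}
$$
The mixed bounds follow from those for the system and its adjoint by the Chapman–Kolmogorov identity.

Fix $(x,t)$ and put
$$\varrho(y,t')=\min\{1,\ |x-y|+\sqrt{t-t'}+r\}.$$
For $\alpha\in\{1,2\}$, say that $f$ has *order $\alpha$* if $|\nabla^kf|\le C_k\varrho(\cdot,t)^{-\alpha-k}$ for all $k$. Say that $f$ has *order 3* if it is a linear combination of first derivatives of fields of order 2. Sums over $s$ below run over the numbers $r,2r,4r,\dots$ not exceeding 2. There are $O(L)$ of them.

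**Lemma 7.** *If $f$ has order $\alpha\in\{1,2,3\}$, then $|\nabla^k\varphi|\lesssim\varrho^{-\alpha-k}$ for $k\le2$.*

*Proof.* A partition of unity writes $f$ as $\sum_sf_s$ plus a field with bounded derivatives. Here $f_s$ is supported in $B(x,2s)$, and $|\nabla^kf_s|\lesssim s^{-\alpha-k}$. For $\alpha=3$ we decompose before differentiating, so $f_s$ is a combination of derivatives of fields of size $s^{-2}$ supported in that ball. Let $\varphi^s$ be the solution with terminal value $f_s$.

If $s\le\sigma$, then (4.2), with one integration by parts when $\alpha=3$, gives
$$|\nabla^k\varphi^s(y)|\lesssim(s/\sigma)\,\sigma^{-\alpha-k}e^{-c|x-y|^2/\sigma^2}.$$
If $s>\sigma$, observe that $(\varphi^s,\dots,\nabla^k\varphi^s)$ solves a larger system of the same form. Its undifferentiated Gaussian bound gives
$$|\nabla^k\varphi^s(y)|\lesssim s^{-\alpha-k}e^{-c|x-y|^2/s^2}.$$
The same observation bounds the contribution of the remaining field by a constant. Summing over $s$ proves the lemma. ∎

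**Lemma 8.** *Let $\varrho_j=\varrho(Y^j_{t'},t')$. On the event of Lemma 5,*
$$
\frac1N\sum_j\varrho_j^{-3}\lesssim L,\qquad\frac1N\sum_j\varrho_j^{-4}\lesssim(t-t')^{-1/2}. \tag{4.3}
$$
*If $g^j\ge0$ and $\int_Ig^j\le c_1|I|+c_2$ for all $j$ and all intervals $I\subset[0,t]$, then, for $\alpha>0$,*
$$
\int_0^t\frac1N\sum_j\varrho_j^{-\alpha}g^j\,dt'\lesssim\sum_ss^{3-\alpha}(c_1s^2+c_2). \tag{4.4}
$$

*Proof.* We have
$$\varrho^{-\alpha}\lesssim1+\sum_ss^{-\alpha}\mathbf 1\{|x-y|\le s,\ t-t'\le s^2\}.$$
By Lemma 5, at most $CNs^3$ particles ever enter the $s$-th cylinder. Both assertions follow. ∎

## 5. Convergence of the random vortex scheme

We now prove Theorem 1. Put $\delta=\varepsilon^m+\ell\lambda$. The exponent $k_0$ is chosen to exceed the finitely many exponents implicit in $\preceq$ below. None of these depends on $k_0$.

### 5.1 Splitting the kernels and stopping

The kernel $\Psi(x)w=x\wedge w/(8\pi|x|)$ satisfies $\Delta\Psi=K$. Let $\Psi_\varepsilon=\Psi*\zeta_\varepsilon$. Define its near part by $\Psi^{\rm n}=\chi(\cdot/r)\Psi_\varepsilon$ if $\varepsilon<r_*$, and $\Psi^{\rm n}=0$ otherwise. Its far part is $\Psi^{\rm f}=\Psi_\varepsilon-\Psi^{\rm n}$. Then
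$$
|\nabla^k\Psi^{\rm n}|\lesssim|x|_\varepsilon^{-k}\mathbf 1_{|x|\le r},\qquad|\nabla^k\Psi^{\rm f}|\lesssim(|x|+r)^{-k}.
$$
For $\bullet\in\{{\rm n},{\rm f}\}$ put
$$K^\bullet=\Delta\Psi^\bullet,\qquad \Phi^\bullet=\nabla_{\rm s}\Psi^\bullet,\qquad H^\bullet=\Delta\Phi^\bullet,$$
and let $\Phi_\varepsilon=\Phi^{\rm n}+\Phi^{\rm f}$.

Each $\Psi^\bullet$ and $K^\bullet$ has the form $\mathsf g(|x|)\,x\wedge w$. The symmetric gradient of such a kernel is
$$
\frac{\mathsf g'(|x|)}{2|x|}\big[x\otimes(x\wedge w)+(x\wedge w)\otimes x\big]. \tag{5.1}
$$
Consequently $K^\bullet$, $H^\bullet$, $\Phi^\bullet$ and $\nabla\Phi^\bullet$ vanish at the origin, and there are no self-interaction terms.

Since $K^{\rm n}*\omega=\Psi^{\rm n}*\Delta\omega$ and $H^{\rm n}*\omega=\Phi^{\rm n}*\Delta\omega$, the moment conditions on $\zeta$ and (2.4) give
$$
\|K^{\rm f}*\omega-u\|_\infty+\|H^{\rm f}*\omega-S\|_\infty\lesssim\varepsilon^m+r^2\mathbf 1_{\varepsilon<r_*}\lesssim\delta. \tag{5.2}
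$$

Define
$$
D_t^i=\int_0^te^{-(t-t')/\varepsilon}\,K^{\rm n}*\mu_{t'}(X^i_{t'})\,dt',
$$
and let $\bar w$ be a constant with $|\bar W^i_t|\le\bar w-1$ for all $i$ and $t\le T$. Let $\tau$ be the minimum of $T$ and the first time at which, for some $i$, one of the following fails:
$$
|W^i|<\bar w,\qquad|D^i|<\varepsilon,\qquad\big(|K^{\rm f}*\mu-u|+|H^{\rm f}*\mu-S|\big)(X^i)<1. \tag{5.3}
$$
The coefficients of (2.2) are locally Lipschitz, and bounded while the weights are bounded. Hence the solution exists up to $\tau$.

Put $Y^i=X^i-D^i$ up to $\tau$, and continue $Y^i$ with zero drift afterwards. Before $\tau$ its drift is
$$K^{\rm f}*\mu(X^i)+D^i/\varepsilon,$$
which is bounded by $\|u\|_\infty+2$. Sections 3 and 4 therefore apply, and we work on the events of Lemmas 5 and 6.

Since $|X^i-Y^i|\le\varepsilon\le r$ up to $\tau$, we have $|X^{ij}|_\varepsilon\asymp s_{ij}$ and $\varrho(X^j,t')\asymp\varrho_j$. In particular,
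$$
|b^i|\lesssim1+V_2^i,\qquad|S^i|\lesssim1+V_3^i. \tag{5.4}
$$
All subsequent stochastic integrals are stopped at $\tau$, and all estimates are for $t\le\tau$.

### 5.2 The linear fluctuation

With $\varphi$ as in (4.1), define a vector measure $v_t$ by
$$
\langle v_t,f\rangle=\frac1N\sum_j\int_0^t\Big\{W^j\cdot\big((b^j-u)\cdot\nabla\big)\varphi+\varphi\cdot(S^j-S)W^j\Big\}\,dt', \tag{5.5}
$$
where all fields are evaluated at $(X^j_{t'},t')$. By (4.2), its total variation is at most a power of $N$.

Set $z=\mu-\omega-v$. Itô's formula gives
$$
\langle z_t,f\rangle=\langle\mu_0-\omega_0,\varphi_0\rangle+\frac1N\sum_j\int_0^tW^j\cdot(dB^j\cdot\nabla)\varphi(X^j). \tag{5.6}
$$
Equivalently,
$$d\langle z,f\rangle=\langle z,\mathcal Af\rangle\,dt+\frac1N\sum_jW^j\cdot(dB^j\cdot\nabla)f(X^j).$$

Let $f$ have order $\alpha$ at $(x,t)$. By Lemma 7 and (4.4), the martingale in (5.6) has quadratic variation at most $CN^{-1}\sum_ss^{3-2\alpha}$. By the midpoint rule and $h\lesssim r$, the initial term is at most
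$$Ch^2\int_{\mathcal C}\varrho^{-\alpha-2}\lesssim h^2Lr^{1-\alpha}.$$

Define, componentwise, $\Xi(x)=\langle z,(u\cdot\nabla+S)\Phi^{\rm f}(x-\cdot)\rangle$. Its test fields have order 2. Lemma 4(a) now yields, w.h.p., for all $|x|\le N$ and $t\le\tau$,
$$
|\Phi^{\rm f}*z|\lesssim\sqrt{L/N},\qquad
|K^{\rm f}*z|+|\nabla\Phi^{\rm f}*z|+|\Xi|\lesssim\theta,\qquad
|H^{\rm f}*z|\lesssim\frac\theta r\le\frac1L. \tag{5.7}
$$

To obtain uniformity, apply Lemma 4 on a polynomially fine grid in $(x,t)$. W.h.p. all Brownian paths are $1/3$-Hölder with constant $N$. Up to $\tau$, the fields in (5.7) are then Hölder continuous with constants polynomial in $N$, so the grid suffices. The same argument will be used for $v$.

Put
$$
\mathcal E(t)=\sup_{|x|\le N}\big(|K^{\rm f}*v_t|+|H^{\rm f}*v_t|\big)(x),\qquad F=\Phi^{\rm n}*\mu+\Phi^{\rm f}*z.
$$
Since $\Delta F=H^{\rm n}*\mu+H^{\rm f}*z$, estimates (5.2) and (5.7) imply
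$$
|b^i-u(X^i)|\lesssim\mathcal E+\delta+V_2^i,\qquad|S^i-S(X^i)-\Delta F(X^i)|\lesssim\mathcal E+\delta. \tag{5.8}
$$

### 5.3 The corrector

Write $F^i=F(X^i)$. Apply Itô's formula to the near part, and the Itô–Wentzell formula to the far part. The cross-variation in the latter is $-N^{-1}H^{\rm f}(0)W^i=0$. We obtain
$$
dF^i=\Delta F(X^i)\,dt+R^i\,dt+dM^i, \tag{5.9}
$$
where
$$
\begin{aligned}
dM^i&=(dB^i\cdot\nabla)F(X^i)-\frac1N\sum_j(dB^j\cdot\nabla)\Phi_\varepsilon(X^{ij})W^j,\\
R^i&=(b^i\cdot\nabla)F(X^i)+\Xi(X^i)+\frac1N\sum_j\big[\Phi^{\rm n}(X^{ij})S^j-(b^j\cdot\nabla)\Phi^{\rm n}(X^{ij})\big]W^j.
\end{aligned}
$$

By (5.7), (3.1) and (2.4),
$$
|F^i|\lesssim\sqrt{L/N}+V_1^i\preceq\lambda/L,\qquad|\nabla F(X^i)|\lesssim\theta+V_2^i. \tag{5.10}
$$
Lemma 5 gives $N^{-2}\sum_j(|X^{ij}|+r)^{-4}\lesssim(Nr)^{-1}$. Hence (3.2) and (3.5) yield
$$
\langle M^i\rangle_\tau\lesssim\int_0^\tau(\theta^2+Q^i)\,dt\preceq\frac1{N\varepsilon}. \tag{5.11}
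$$

Let $g^i=|R^i|+|F^i||S^i|$. Use (5.4), (5.10), (3.2) and $V_3^i\le\varepsilon^{-1/2}V_{5/2}^i$ to get
$$g^i\lesssim\theta+V_2^i+Q^i+\sqrt\eta\,V_{5/2}^i.$$
Also $V_2^i\lesssim r^{1/2}V_{5/2}^i$. The terms involving $V$ or $Q$ occur only when $\varepsilon<r=r_*\le L^{-2}$. Thus (3.4), (3.5) and (2.4) give, for all intervals $I\subset[0,\tau]$,
$$
\int_IV_2^i\preceq\lambda(|I|+r),\qquad\int_Ig^i\preceq\lambda\Big(|I|+\frac1L\Big). \tag{5.12}
$$

### 5.4 The nonlinear remainder

**Lemma 9.** *W.h.p., $\sup_{t\le\tau}\mathcal E(t)\lesssim\delta$.*

*Proof.* Fix a grid point $(x,t)$ with $t\le\tau$. In (5.5), take $f$ corresponding to a component of $K^{\rm f}*v_t(x)$ or $H^{\rm f}*v_t(x)$. Lemma 7 gives $|\varphi|\lesssim\varrho^{-3}$ and $|\nabla\varphi|\lesssim\varrho^{-4}$.

Insert (5.8). By (4.3), the terms containing $\mathcal E+\delta$ contribute at most
$$C\int_0^t(t-t')^{-1/2}\mathcal E(t')\,dt'+C\delta.$$
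By (4.4) and (5.12),
$$
\int_0^t\frac1N\sum_j\varrho_j^{-4}(\lambda+V_2^j)\,dt'\preceq\lambda\sum_ss^{-1}(s^2+r)\lesssim\lambda. \tag{5.13}
$$
It remains to bound
$$\frac1N\sum_j\int_0^t\varphi^j\cdot\Delta F(X^j)W^j\,dt',\qquad\varphi^j=\varphi(X^j,t').$$

By (5.9), (4.1) and the product rule,
$$
\begin{aligned}
\varphi^j\cdot\Delta F(X^j)W^j\,dt'={}&d(\varphi^j\cdot F^jW^j)-\mathcal R^j\,dt'\\
&-\varphi^j\cdot(dM^j)W^j-\big((dB^j\cdot\nabla)\varphi\big)\cdot F^jW^j,
\end{aligned}
$$
where
$$
\mathcal R^j=\varphi^j\cdot(R^j+F^jS^j)W^j+\big[((b^j-u)\cdot\nabla-S)\varphi\big]\cdot F^jW^j+\sum_{l=1}^3\partial_l\varphi\cdot(\partial_lF)W^j.
$$
The last term is the covariation of $\varphi^j$ and $F^j$. It has this form because $\nabla\Phi_\varepsilon(0)=0$.

By (4.3) and (5.10), the averaged boundary terms are $\preceq L\cdot\lambda/L=\lambda$.

Next, $|\mathcal R^j|\preceq\varrho_j^{-3}g^j+\varrho_j^{-4}(\lambda+V_2^j)$. The second part is covered by (5.13). By (4.4) and (5.12), the first part contributes
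$$\preceq\lambda\sum_s(s^2+L^{-1})\lesssim\lambda.$$

Finally, consider the averaged martingale terms. Since $\varrho_j\asymp\varrho_k$ whenever $|X^{jk}|\le r$, the coefficient of $dB^k$ is at most
$$
\frac CN\Big[\varrho_k^{-4}|F^k|+\varrho_k^{-3}(\theta+V_2^k)+\frac1N\sum_j\varrho_j^{-3}(|X^{jk}|+r)^{-2}\Big].
$$
The symmetric matrix $N^{-1}(|X^{jk}|+r)^{-2}$ has bounded row sums by Lemma 5, so its operator norm is bounded. By (3.2), (3.5) and (4.4), the quadratic variation is therefore at most
$$
\frac C{N^2}\sum_k\int_0^t\big[\varrho_k^{-8}|F^k|^2+\varrho_k^{-6}(1+Q^k)\big]\,dt'\preceq\frac{\lambda^2}{Nr^3}+\frac1{Nr}.
$$
As $Nr^3\ge L$, Lemma 4(a) bounds the martingale by a quantity $\preceq\lambda+\theta\preceq\lambda$.

We pass from the grid to all $(x,t)$ as before, using the polynomial bound on $\mathcal E$ for the time integral. This gives
$$
\mathcal E(t)\le C\delta+C\int_0^t(t-t')^{-1/2}\mathcal E(t')\,dt'.
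$$
Iterating once and applying Gronwall's lemma proves the claim. ∎

### 5.5 Completion of the proof of Theorem 1

By (5.8), (5.12) and Lemma 9, $\int_0^\tau|b^i-u(X^i)|\,dt\lesssim\delta$. Since $u$ is Lipschitz, $|X^i-\bar X^i|\lesssim\delta$ up to $\tau$.

For the weights, (5.9) gives
$$
d(W^i-F^iW^i)=\big(S^i-\Delta F(X^i)\big)W^i\,dt-(R^i+F^iS^i)W^i\,dt-(dM^i)W^i.
$$
By (5.11) and Lemma 4(a), the martingale is $\preceq\sqrt\eta$ for every $i$, w.h.p. Using (5.8), (5.10), (5.12) and $\lambda\le2\sqrt\eta$, we find
$$
W^i_t=W^i_0+\int_0^tS(X^i)W^i\,dt'+O(\varepsilon^m+\ell\sqrt\eta).
$$
Gronwall's lemma yields $|W^i-\bar W^i|\lesssim\varepsilon^m+\ell\sqrt\eta$.

We now check (5.3) at time $\tau$.

- The last estimate gives $|W^i|<\bar w$ when $\Lambda$ is large.
- Applying (3.3) on successive intervals of length $\varepsilon$ gives $|D^i|\le C(N^{-1/6}+\eta)\varepsilon<\varepsilon$.
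- By (5.2), (5.7) and Lemma 9, the third quantity in (5.3) is at most $C(\delta+L^{-1})<1$.

All three inequalities are strict, so continuity forces $\tau=T$. This proves the bounds on $e_X$ and $e_W$.

For the velocity, $|K^{\rm f}*\mu-u|\lesssim\delta$ on $\mathcal C$. Moreover $|\cdot|_\varepsilon^{-2}*|\cdot|_\varepsilon^{-2}\lesssim|\cdot|_\varepsilon^{-1}$, so (3.1) gives, when $K^{\rm n}\neq0$,
$$
\|K^{\rm n}*\mu\|_{L^2}^2\lesssim\frac1{N^2}\sum_{i,j}|X^{ij}|_\varepsilon^{-1}\mathbf 1_{|X^{ij}|\le2r}\preceq\frac1{N\varepsilon}.
$$
Thus $e_u\lesssim\delta$. ∎

**Remark 10.** Theorem 1 also holds when the $x_i$ are independent and uniform in $\mathcal C$, and independent of the Brownian motions. The lattice was used in only two places. In Lemma 5, independence now gives $\mathbb E\prod_{j\in\mathcal I}Z_0^j\le(Cs^3)^{|\mathcal I|}$ for any index set $\mathcal I$. In (5.6), Bernstein's inequality replaces the midpoint rule. The summands are $O(r^{-\alpha})$ and have variance $O(\int_{\mathcal C}\varrho^{-2\alpha})$, which again gives (5.7).

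## 6. Sharpness of the threshold

We prove Theorem 2. Fix a nonzero value $w$ of the continuous function $|\mathcal C|\omega_0$. For each $\gamma>0$, the sites with $|W_0^i-w|\le\gamma$ include all sites in some fixed ball, and so have cardinality comparable to $N$.

*Proof of (i).* Take $\gamma=|w|/2$ and a large fixed $c_1$. On the ball $B(x_i,c_1\varepsilon)$ about such a site, the field $N^{-1}K_\varepsilon(\cdot-x_i)W_0^i$ has $L^2$ norm at least $c/(N\sqrt\varepsilon)$. The field of all the other particles, and $u_0$, are bounded there. Their norms are thus $O(\varepsilon^{3/2})$, which is negligible if $N\varepsilon^2$ is small. Summing the squares over these disjoint balls gives
$$\|K_\varepsilon*\mu_0-u_0\|_{L^2(\mathcal C)}^2\gtrsim(N\varepsilon)^{-1}.$$ ∎

*Proof of (ii).* By (5.1) there is $y\in\mathbb R^3$ with $(H_1(y)w)w\neq0$. We choose, in this order, a large absolute constant $k_1$ and small constants $\gamma\gg\gamma_1\gg\gamma_2>0$. Put
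$$t_0=k_1h^2/L,\qquad t_1=\gamma_1N\varepsilon^3.$$
Then $\varepsilon^2\ll t_1\ll t_0$.

Let $\tau_1$ be the first time at which some $|W^i-W_0^i|$ reaches $\gamma_2$. Since $|\bar W^i-W_0^i|=O(t_0)$ on $[0,t_0]$, it suffices to prove $\mathbb P(\tau_1\le t_0)\to1$.

*Step 1: no particle drifts far.* W.h.p. all $|B^i|<c_2h$ on $[0,t_0]$, for a constant $c_2$ depending on $k_1$. Stop at $t_0\wedge\tau_1$, or earlier if some $|B^i|$ reaches $c_2h$ or some $\int_0^t|b^i|$ reaches $h/100$. Until then every ball of radius $s\ge h$ contains $O(Ns^3)$ particles. Consequently
$$
|b^j|\lesssim1+U^j,\qquad U^j=\frac1N\sum_{k\ne j}|X^{jk}|_\varepsilon^{-2}\mathbf 1_{|X^{jk}|\le h}.
$$

Fix $i$, and put
$$\psi_j=e^{-|x_j-x_i|/h},\qquad f=\chi(x/h)\log(h/|x|_\varepsilon),\qquad P=\frac1N\sum_{j\ne k}\psi_jf(X^{jk}).$$
Each particle has $O(1)$ neighbours within distance $h$, neighbours have comparable $\psi$, and $\sum_j\psi_j\lesssim1$. As in the proof of (3.3), $|P|\lesssim L/N$ and $d\langle M\rangle\lesssim N^{-1}\sum_j\psi_jU^j\,dt$. Using $|\nabla f|\lesssim1/\varepsilon$, the drift of $P$ is at most
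$$
-\sum_j\psi_jU^j+\frac C{Nh^2}+\frac C{N\varepsilon}\sum_j\psi_j(1+U^j)\le-\frac12\sum_j\psi_jU^j+C.
$$
Lemma 4(b) bounds the stopped integral of $|b^i|$ by $C(t_0+L/N)=o(h)$. Therefore, w.h.p.,
$$
\int_0^{t_0\wedge\tau_1}|b^i|\,dt<h/100\quad\text{for all }i. \tag{6.1}
$$

*Step 2: independent trials.* Select a number comparable to $N$ of pairs $(j,k)$ of adjacent sites whose initial weights are within $\gamma$ of $w$. Let $\mathcal N_{jk}$ be the set of sites within distance $(c_2+2)h$ of the midpoint of the pair. Choose the pairs so that these sets are disjoint.

For each pair,
$$
b^j-b^k=\frac1NK_\varepsilon(X^{jk})(W^j+W^k)+e^{jk}=\Omega_tX^{jk}+e^{jk},
$$
where $\Omega_t$ is an antisymmetric matrix and $e^{jk}$ comes from the other particles. Define orthogonal matrices by $\dot O=\Omega O$, $O_0=\mathrm{Id}$, frozen after $\tau_1$.

Start a process $Z$ at $x_j-x_k$, with $dZ=O^{\mathsf T}d(B^j-B^k)$ until the first time $\sigma$ at which $|Z|=\gamma\varepsilon$. Afterwards let $dZ=d(B^j-B^k)$. For $t\le\sigma\wedge\tau_1$,
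$$
O_t^{\mathsf T}X_t^{jk}=Z_t+\int_0^tO^{\mathsf T}e^{jk}\,dt'. \tag{6.2}
$$
By Lévy's characterisation, the processes $(Z-Z_0)/\sqrt2$ and $(B^j+B^k)/\sqrt2$ of all selected pairs, together with the remaining $B^l$, are independent Brownian motions.

Call a pair *successful* if:

- (a) $|B^j+B^k|\le h/100$ and $|B^l|\le h/100$ on $[0,t_0]$, for all other $l\in\mathcal N_{jk}$;
- (b) $\sigma\le3t_0/4$, and $|Z|\le1.1h$ on $[0,\sigma]$;
- (c) $|Z_{\sigma+t}-Z_\sigma-\varepsilon y\min(t/\varepsilon^2,1)|\le\gamma\varepsilon$ for $0\le t\le t_1$.

These events are independent for different pairs. Condition (a) is independent of $Z$, and its probability tends to one because $t_0=o(h^2)$.

For (b), the Gaussian density gives
$$\mathbb P(|Z_{t_0/2}|\le h/L)\ge N^{-1/(2k_1)-o(1)}.$$
Conditionally on such an endpoint, the bridge stays in $B(0,1.1h)$ with probability tending to one. From that endpoint, $Z$ reaches $\overline B(0,\gamma\varepsilon)$ before leaving $B(0,2h/L)$ with probability at least $\gamma\varepsilon L/(2h)\ge N^{-2/3}$, by harmonicity of $1/|x|$. The probability of remaining in the latter ball for a time $t_0/4$ is at most $CN^{-ck_1}$. Thus (b) has probability at least $N^{-3/4}$ if $k_1$ is large.

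By the strong Markov property, scaling and the Brownian small-ball estimate, (c) has conditional probability at least $c_\gamma\exp(-C_\gamma\gamma_1N\varepsilon)$. Since $N\varepsilon=O(L)$, this exceeds $N^{-1/8}$ for small $\gamma_1$ and large $N$.

Each pair therefore succeeds with probability at least $\frac12N^{-7/8}$. With probability tending to one, some pair succeeds.

*Step 3: a successful pair changes its weights.* Suppose that $(j,k)$ succeeds, the bounds of Step 1 hold, and $\tau_1>t_0$.

By (a) and (6.1), all other particles stay at distance at least $1.09h$ from the initial midpoint of the pair. As long as $|X^{jk}|\le1.2h$, both $X^j$ and $X^k$ stay within $0.62h$ of that midpoint. Summing $|\nabla K_\varepsilon|$ over the other particles then gives $|e^{jk}|\lesssim Lh$, and their contribution to $S^j$ is $O(L)$.

Since $t_0Lh=O(1/N)=o(\varepsilon)$, equation (6.2) and (b) show that $|X^{jk}|<1.2h$ up to $\sigma$, and that $|X^{jk}_\sigma|\le2\gamma\varepsilon$. During the next $t_1$ units of time, the mutual drift of the pair changes $X^{jk}$ by
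$$O\big(t_1/(N\varepsilon^2)\big)=O(\gamma_1\varepsilon).$$
By (c), it follows that $X^{jk}=\varepsilon(y+O(\gamma))$ on $[\sigma+\varepsilon^2,\sigma+t_1]$. On this interval,
$$
N\varepsilon^3\,\dot W^j=(H_1(y)w)w+O(\gamma)+o(1),
$$
where the constant in $O(\gamma)$ does not depend on $\gamma,\gamma_1,\gamma_2$.

For small $\gamma$, the weight $W^j$ therefore changes by at least $\frac14\gamma_1|(H_1(y)w)w|$. This exceeds $2\gamma_2$ when $\gamma_2$ is small, contradicting $\tau_1>t_0$. ∎
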